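\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SG}{\mathbb S_G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\hH}{\widehat{\mathcal H}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\Seff}{\Sigma^{\mathrm{eff}}}
\newcommand{\EE}{\mathbf E}

\title{High-dimensional Bayesian inference for covariance graph models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gaussian covariance graph model prescribes zeros in the covariance matrix itself. Khare and Rajaratnam [\textit{Ann. Statist.} \textbf{39} (2011) 514--555] built conjugate Wishart priors for these models, in large part to permit estimation when the sample size $n$ is below the dimension $p$. In that regime the likelihood on a connected graph is unbounded and not log-concave, and consistency of the posterior has remained unproved. We develop a theory of these posteriors for $n$ as small as $(\log p)^{3+o(1)}$. For decomposable graphs, and for graphs of polynomial growth, the true covariance matrix need only have bounded degree and eigenvalues bounded away from zero and infinity. Arbitrary graphs are covered under one further condition on the Fisher information. First, the posterior contracts in operator norm at the minimax rate $\sqrt{\log p/n}$. Second, a Bernstein--von Mises approximation holds in operator norm with error of order $\log p/n$, so that the posterior mean is efficient and entrywise credible intervals are valid. Third, when the graph is unknown and its edges are detectable, the posterior selects it. Finally, an explicit Langevin algorithm samples from the posterior in polynomial time. The priors are not truncated in any way.
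\end{abstract}

\section{Introduction}

Covariance graph models, introduced by Cox and Wermuth \cite{CW}, describe marginal independence. A missing edge of a graph $G$ forces the corresponding entry of the covariance matrix $\Sigma$ to vanish. Banded covariance matrices are the most familiar example. These models are curved exponential families, so much of the theory of concentration graph models, in which the zeros belong to $\Sigma^{-1}$, does not apply to them.

Khare and Rajaratnam \cite{KR} constructed a conjugate family of priors for decomposable covariance graphs, extending the priors of Silva and Ghahramani \cite{SG}, and gave a convergent Gibbs sampler. A main motivation was that a posterior exists when $n<p$. Maximum likelihood fails there, since the likelihood is unbounded whenever $G$ has a connected component with more than $n$ vertices \cite{DFKP}. The existence of the posterior leaves the statistical question open. When $p$ is much larger than $n$, is the posterior close to the true matrix, and can its credible intervals be trusted?

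For concentration graph and DAG models there is a substantial theory of this kind \cite{BG,XKG,CKG,SKGW}. For covariance graphs much less is known. Lee, Lee and Lee \cite{LLL} point out that no minimax result is available for the priors of \cite{KR,SG}, even for banded matrices. They obtain a nearly optimal operator norm rate by banding draws from an unconstrained inverse Wishart posterior, which is a different procedure, and their result on interval estimation is for fixed $p$. Contraction theorems for priors placed directly on sparse covariance matrices \cite{LJL,SL,LJ} concern the Frobenius norm, in which the error cannot vanish unless $p\ll n$. The log-likelihood is concave on the set $0\prec\Sigma\prec2S$, where $S$ is the sample covariance matrix \cite{ZUR}, but this set is empty when $n<p$.

In this paper we prove contraction at the minimax operator norm rate, a Bernstein--von Mises theorem, graph selection consistency and polynomial-time sampling, with $p$ allowed to be as large as $\exp(n^{1/3-o(1)})$. To our knowledge, none of these was known for a covariance graph posterior with $p\gg n$. For decomposable graphs, which are the setting of \cite{KR}, we assume bounds only on the degrees, the eigenvalues and the hyperparameters. In particular, $\Sigma^{-1}$ need not have bounded row sums.

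There are two difficulties. The first is global: a posterior draw might be nearly singular, or very large, on some small part of the graph. We show that each tangent paraboloid of the negative log-posterior, taken at a suitably regular point, lies below that function up to a logarithmic correction at large entries. The posterior is therefore dominated by a strongly log-concave measure, and agrees with it at regular points. The second difficulty is to show that this measure lives on the regular points. We run a Langevin chain and show by induction that it never leaves them. The induction uses Gaussian concentration jointly in the data and in the noise of the chain, together with invariance under a change of sign of one observation.

Log-concave surrogates for posteriors were developed by Nickl and Wang \cite{NW}, Bohr and Nickl \cite{BN} and Altmeyer \cite{Alt}. In those papers posterior contraction is an input, whereas here it is deduced from the surrogate. Keeping the iterates of a nonconvex algorithm in a favorable region by induction is an idea of Ma, Wang, Chi and Chen \cite{MWCC}, who use leave-one-out arguments. The comparison of a Langevin chain with a diffusion follows Dalalyan \cite{Dal}.

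Section \ref{sec:prelim} fixes the notation and assumptions, and Section \ref{sec:main} states the results. Section \ref{sec:global} proves the global lower bound and constructs the surrogate. Section \ref{sec:langevin} analyzes the sampler and deduces contraction and selection. Section \ref{sec:bvm} establishes the Gaussian approximation. Three auxiliary proofs are given in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

For matrices, $\langle A,B\rangle=\tr(A^TB)$, $|A|$ is the Frobenius norm, $\|A\|$ is the operator norm, $\|A\|_\infty$ is the largest absolute entry, and $A_i$ is the $i$th column. Let $G=(V,E)$ be a graph on $V=\{1,\dots,p\}$. Let $\SG$ be the Euclidean space of symmetric matrices whose off-diagonal entries vanish outside $E$, let $\cP$ be the orthogonal projection onto $\SG$, and let $P_G$ be the cone of positive definite matrices in $\SG$.

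The rows of the $n\times p$ data matrix $Y$ are independent $\mathcal N(0,\Sigma_0)$ vectors, and $S=Y^TY/n$. For positive definite $\Sigma$ we write
\[
K=\Sigma^{-1},\qquad Z=YK .
\]
Decorations carry over, so that for instance $Z_0=YK_0$. Put
\[
W=K_0(S-\Sigma_0)K_0=Z_0^TZ_0/n-K_0,\qquad m=\max(n,p),\qquad
\sigma=\sqrt{\frac{\log m}{n}},\qquad \gamma=\sigma\log m .
\]
The Fisher information of one observation is $\cH/2$, where $\cH A=\cP(K_0AK_0)$ for $A\in\SG$.

\subsection{The covariance Wishart priors}

Let $\Sigma=LDL^T$ be the modified Cholesky decomposition. The prior has density proportional to $e^{-r(\Sigma)/2}$ with respect to Lebesgue measure on the free entries of $\Sigma\in P_G$, where
\[
r(\Sigma)=\tr(UK)+\psi(\Sigma),\qquad \psi(\Sigma)=\sum_{i=1}^p\beta_i\log D_{ii}.
\]
This is the density in \cite[Section 3.1]{KR}, with $\beta_i=2n_i+\alpha_i$ in the notation used there. The formula makes sense for every graph and every ordering of the vertices, and we do not require the prior to be proper. The posterior $\Pi(\cdot\mid Y)$ has density proportional to $e^{-nf/2}$, where
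\[
f(\Sigma)=\log\det\Sigma+\tr(SK)+r(\Sigma)/n .
\]
Gradients of $f$, $r$ and $\psi$ are taken in the space of all symmetric matrices. Thus
\begin{equation}\label{grad}
\nabla f(\Sigma)=K-\frac{Z^TZ}{n}+\frac{\nabla r}{n}
=-W+(K-K_0)-\frac{Z^TZ-Z_0^TZ_0}{n}+\frac{\nabla r}{n}.
\end{equation}

\subsection{Assumptions}

A single number $\Lambda\ge2$, which may grow with $n$, controls all the parameters. Below, $C_\star$ is a sufficiently large absolute constant.
\begin{enumerate}
\item[(A1)] $G$ has maximum degree at most $\Lambda$, $\Sigma_0\in P_G$, and $\Lambda^{-1}I\preceq\Sigma_0\preceq\Lambda I$.
\item[(A2)] $\|\cH^{-1}A\|_\infty\le\Lambda\|A\|_\infty$ for all $A\in\SG$.
\item[(A3)] The hyperparameters are nonrandom, $\Lambda^{-1}I\preceq U\preceq\Lambda I$, and $0\le\beta_i\le\Lambda$.
\item[(A4)] $n\ge3$ and $n\ge(\Lambda\log n)^{C_\star}(\log m)^3$.
\end{enumerate}
Condition (A2) is the analog of the bound on the inverse information used in \cite{RWRY} for concentration graphs. Proposition \ref{prop:A2} shows that it is often automatic.

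The letter $C$ denotes absolute constants that may change from line to line. \emph{Both $a\lesssim b$ and $a=O(b)$ mean $|a|\le\Lambda^Cb$.} The proofs use
\[
\tau_0=\Lambda^{C_0}\sigma,\qquad \tau=\Lambda^{C_1}\sigma,\qquad \Xi=\Lambda\log n .
\]
The absolute constants $C_0,C_1,C_\star$ are chosen in this order, and no constant $C$ depends on them. By (A4), we may assume that $\tau\le\gamma^{1/2}$, that $\tau^2\le\sigma$, and that each quantity $\Xi^C\gamma^{1/2}$ is as small as required.

Call a matrix \emph{sparse} if each row and column has at most $3\Lambda$ nonzero entries. For sparse $H$ and any $X$ of compatible size,
\begin{equation}\label{sparse}
\|H\|\le3\Lambda\|H\|_\infty,\qquad |XH|\le\sqrt{3\Lambda}\,|H|\max_i|X_i| .
\end{equation}

Since $D_{ii}$ is a Schur complement in $\Sigma$, the function $\log D_{ii}$ is increasing and concave in $\Sigma$. Since $1/D_{ii}$ is a Schur complement in $K$, the function $\log D_{ii}$ is convex in $K$. Also, $\sum_i\log D_{ii}=\log\det\Sigma$. Hence
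\begin{equation}\label{psi}
\psi\text{ is convex in }K,\qquad \psi-\Lambda\log\det\text{ is convex in }\Sigma .
\end{equation}
Moreover $0\preceq\nabla\psi\preceq\Lambda K$ and $\Lambda\nabla^2\log\det\preceq\nabla^2\psi\preceq0$. On the set $\|\Sigma-\Sigma_0\|\le1/(2\Lambda)$ it follows that $\|\nabla r\|\lesssim1$ and that $\nabla r$ is $O(1)$-Lipschitz for the Frobenius norm.

\subsection{Gaussian estimates}

We use the following form of Gaussian isoperimetry \cite{Led}.
\begin{enumerate}
\item[(G)] Let $F$ be a function of a standard Gaussian vector that is $L$-Lipschitz on an event $\cE$. If $F\le b$ on a subset of $\cE$ of probability at least $1/4$, then $F\le b+CL\sqrt{\log m}$ on $\cE$, outside a set of probability $m^{-60}$.
\end{enumerate}
The next lemma, proved in the Appendix, is an application of \cite{KMR}. Let $\mathcal M_k$ be the set of sparse $2p\times p$ matrices $M$ with $\|M\|_\infty\le2$ and $|M|^2\le k$.

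\begin{lemma}\label{lem:noise}
Fix a symmetric $2p\times2p$ matrix $Q$ and numbers $k,x\ge1$. With probability at least $1-4e^{-x}$,
\[
\sup_{M\in\mathcal M_k}|\langle W,M^TQM\rangle|\lesssim\|Q\|\bigl(\gamma k+\sqrt{kx/n}+x/n\bigr).
\]
\end{lemma}

Define the \emph{basic event} by
\begin{gather}
\|S-\Sigma_0\|_\infty+\|W\|_\infty\lesssim\sigma,\qquad
\max(\|Y\|_\infty,\|Z_0\|_\infty)\le\Lambda^6\sqrt{\log m},\label{basic1}\\
|\tr(HK_0H'W)|\lesssim\gamma|H||H'|\qquad\text{for all }H,H'\in\SG .\label{basic2}
\end{gather}
It has probability at least $1-m^{-40}$. Indeed, \eqref{basic1} follows from Bernstein's inequality and Gaussian tail bounds, and \eqref{basic2} follows from Lemma \ref{lem:noise} with $k=1$ and polarization. On this event the columns of $Y$ and $Z_0$ have norm $O(\sqrt n)$.

The regular points mentioned in the Introduction form the data-dependent sets
\[
\cB(t)=\Bigl\{\Sigma\in\SG:\ \|\Sigma-\Sigma_0\|_\infty\le t,\ \max_i|Z_i-Z_{0,i}|\le t\sqrt n\Bigr\},\qquad t\le3\tau .
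\]
On the basic event, \eqref{grad} and \eqref{sparse} show that every $\Sigma\in\cB(3\tau)$ satisfies
\begin{equation}\label{onB}
\|K-K_0\|\lesssim\tau,\qquad\|\nabla f(\Sigma)\|_\infty\lesssim\tau,\qquad
|Z'-Z|=|Z(\Sigma-\Sigma')K'|\lesssim\sqrt n\,|\Sigma-\Sigma'|,
\end{equation}
where $\Sigma'\in\SG$ is any matrix with $\|\Sigma'-\Sigma_0\|\le1/(2\Lambda)$.

\section{Main results}\label{sec:main}

\subsection{Estimation and uncertainty quantification}

Consider the oracle statistic
\[
\Seff=\Sigma_0+\cH^{-1}\cP W .
\]
It is an average of $n$ independent terms. Its mean is $\Sigma_0$ and its covariance is $2\cH^{-1}/n$, the Cram\'er--Rao bound for the model.

\begin{theorem}\label{thm:main}
Assume \textup{(A1)--(A4)}. With probability at least $1-m^{-2}$, the posterior is proper and has the following properties.
\begin{enumerate}
\item $\Pi\bigl(\|\Sigma-\Sigma_0\|>\Lambda^{C_\star}\sqrt{\log m/n}\bigm|Y\bigr)\le m^{-2}$.
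\item Given $Y$, a draw $\Sigma\sim\Pi(\cdot\mid Y)$ can be coupled with $\Gamma\sim\mathcal N(0,2\cH^{-1}/n)$ on $\SG$ so that, with conditional probability at least $1-m^{-2}$,
\[
\|\Sigma-\Seff-\Gamma\|\le\Lambda^{C_\star}\,\frac{\log m}{n}.
\]
\item $\bigl\|\EE[\Sigma\mid Y]-\Seff\bigr\|\le\Lambda^{C_\star}\log m/n$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\Lambda$ be fixed and $p\ge n$. The rate in part 1 is minimax, because the lower bound $\sqrt{\log p/n}$ already holds for diagonal matrices \cite{CZZ}. By (A4), the remainders in parts 2 and 3 are $o(n^{-1/2})$. The central limit theorem for $\Seff$ then shows that each free entry of the posterior mean is asymptotically normal with the efficient variance, and that its equal-tailed credible interval has asymptotically exact coverage. The entries of $S$ do not in general attain this variance. For fixed $p$, efficient estimation in these models goes back to Anderson \cite{And}.
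\end{remark}

\subsection{Decomposable graphs and other examples}

\begin{prop}\label{prop:A2}
Assume \textup{(A1)}.
\begin{enumerate}
\item If $G$ is decomposable, then $\|\cH^{-1}A\|_\infty\le2\Lambda^2(\Lambda+1)^2\|A\|_\infty$ for all $A\in\SG$.
\item If every ball of radius $k\ge1$ in $G$ has at most $(\Lambda k)^d$ vertices, then $\|\cH^{-1}A\|_\infty\le\Lambda^{C_d}\|A\|_\infty$ for all $A\in\SG$, where $C_d$ depends only on $d$.
\end{enumerate}
\end{prop}

The proof is in the Appendix. In both cases (A2) holds once $\Lambda$ is replaced by a fixed power of itself. The first case includes banded matrices and trees. The second includes cycles and lattices.

\subsection{Graph selection}

Let $\mathcal G$ be any family of graphs on $V$ with maximum degree at most $\Lambda$, and suppose that $G\in\mathcal G$. As in Wang \cite{Wang}, we specify the prior jointly, so that no graph-dependent normalizing constant appears:
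\begin{equation}\label{joint}
\pi(G',d\Sigma)\propto m^{-\kappa\,\#E'}e^{-r(\Sigma)/2}\,d\Sigma,\qquad G'=(V,E')\in\mathcal G,\quad\Sigma\in P_{G'}.
\end{equation}

\begin{theorem}\label{thm:select}
Assume \textup{(A1)--(A4)} for the true graph $G$. Suppose that $\kappa\ge\Lambda^{C_\star}$ and that
\[
n\,\Sigma_{0,ij}^2\ge\Lambda^{C_\star}\kappa\log m\qquad\text{for every }(i,j)\in E .
\]
With probability at least $1-m^{-2}$, the posterior under \eqref{joint} is proper, gives mass at least $1-m^{-2}$ to $G'=G$, and satisfies the three conclusions of Theorem \ref{thm:main}.
\end{theorem}

Nothing beyond the degree bound is assumed about the competing graphs.

\subsection{Sampling from the posterior}

Put $\hS=\cP S$ and $\hH A=\cP(\widehat KA\widehat K)$. Start from $\Sigma^{(0)}=\hS$ and iterate
\begin{equation}\label{chain}
\Sigma^{(k+1)}=\Sigma^{(k)}-h\,\hH^{-1}\cP\nabla f(\Sigma^{(k)})+2\sqrt{h/n}\;\hH^{-1/2}\xi_k,
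\end{equation}
where the $\xi_k$ are independent standard Gaussian vectors in $\SG$. If an iterate is not positive definite, stop and return $I$.

\begin{theorem}\label{thm:sample}
Assume \textup{(A1)--(A4)}. Fix $h\in[m^{-15},m^{-1}]$ and an integer $k_*$ with $\Lambda^{C_\star}\log m\le k_*h\le m$. With probability at least $1-m^{-2}$, the conditional law of $\Sigma^{(k_*)}$ given $Y$ is within
\[
\Lambda^{C_\star}h\sqrt{k_*m}+m^{-3}
\]
of $\Pi(\cdot\mid Y)$ in total variation.
\end{theorem}

Thus an accuracy $\varepsilon\ge m^{-2}$ is reached in $C\Lambda^{4C_\star}m\varepsilon^{-2}\log^2m$ steps, each using polynomially many arithmetic operations. In the setting of Theorem \ref{thm:select}, thresholding $S$ at $\sigma\sqrt\kappa$ recovers $G$ on the basic event, so the joint posterior can be sampled as well.

\section{A global lower bound for the negative log-posterior}\label{sec:global}

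For a matrix $\Delta$, let $\Delta^\circ$ retain the entries of modulus less than $2$ and replace the others by zero. Put
\[
\Delta^\bullet=\Delta-\Delta^\circ,\qquad\rho(\Delta)=\sum_{i,j}\log(1+\Delta_{ij}^2).
\]
We shall often use the inequality $y^2\le4\log(1+y^2)$ for $|y|\le2$.

\subsection{Tangent planes at regular points}

\begin{theorem}\label{thm:support}
There is $c=\Lambda^{-C}$ such that, with probability at least $1-2m^{-40}$, the basic event holds and
\begin{equation}\label{support}
f(\Sigma)\ge f(\Sigma')+\langle\nabla f(\Sigma'),\Delta^\circ\rangle+4c\,\rho(\Delta),\qquad\Delta=\Sigma-\Sigma',
\end{equation}
for every $\Sigma'\in\cB(3\tau)$, every graph $G'$ of maximum degree at most $\Lambda$, and every $\Sigma\in P_{G'}$.
\end{theorem}

The eigenvalues of $\Sigma$ are unrestricted here. The proof needs a scalar inequality, which is verified in the Appendix.

\begin{lemma}\label{lem:scalar}
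There is an absolute constant $c_0>0$ with the following property. Let $\epsilon=c_0/\log n$, $a=1-\epsilon$, $0\le b\le1$ and $n^{-4}\le u\le1$. For all $\mu>-1$,
\[
\phi(\mu):=(1+b)\log(1+\mu)-\frac ba\log(1+a\mu)-\frac{\mu}{1+a\mu}+\frac{u\epsilon\mu^2}{(1+\mu)(1+a\mu)}\ \ge\ c_0\log(1+\mu^2).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:support}]
We work on the basic event, with $b=\Lambda/n$ and $u=1/(2\Lambda^2n)$.

\emph{Step 1: moving away from the boundary of the cone.} Let $\mu_1,\dots,\mu_p>-1$ be the eigenvalues of $K'\Delta$. Put $\Sigma_\epsilon=\Sigma'+a\Delta\succeq\epsilon\Sigma'$ and $\widetilde S=S+U/n\succeq u\Sigma'$. Diagonalizing $\Sigma'$ and $\Delta$ simultaneously, we see that
\[
R=K-K'-a^{-1}(K_\epsilon-K')
\]
is positive semidefinite, and that $\Sigma'R$ has eigenvalues $\epsilon\mu_j^2/\{(1+\mu_j)(1+a\mu_j)\}$. Therefore
\[
\langle\widetilde S,K-K'\rangle\ge a^{-1}\langle\widetilde S,K_\epsilon-K'\rangle+\sum_j\frac{u\epsilon\mu_j^2}{(1+\mu_j)(1+a\mu_j)}.
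\]
The two convexity statements in \eqref{psi} give
\begin{align*}
\psi(\Sigma)-\psi(\Sigma')&\ge\Lambda\sum_j\bigl\{\log(1+\mu_j)-a^{-1}\log(1+a\mu_j)\bigr\}+a^{-1}\{\psi(\Sigma_\epsilon)-\psi(\Sigma')\},\\
\psi(\Sigma_\epsilon)-\psi(\Sigma')&\ge-\langle\Sigma'\nabla\psi(\Sigma')\Sigma',K_\epsilon-K'\rangle .
\end{align*}
We also have the identities
\[
\widetilde S-\Sigma'\nabla\psi(\Sigma')\Sigma'/n=\Sigma'-\Sigma'\nabla f(\Sigma')\Sigma',\qquad
a^{-1}(\Sigma'-\Sigma'K_\epsilon\Sigma')=\Delta-a\Delta K_\epsilon\Delta .
\]
Adding $\log\det\Sigma-\log\det\Sigma'=\sum_j\log(1+\mu_j)$, we obtain
\begin{equation}\label{step1}
f(\Sigma)-f(\Sigma')\ge\sum_j\phi(\mu_j)+\langle\nabla f(\Sigma'),\Delta-a\Delta K_\epsilon\Delta\rangle .
\end{equation}

\emph{Step 2: from eigenvalues to entries.} The matrix $\Delta$ is sparse. Say that two of its nonzero positions $(i,j)$ and $(k,l)$ conflict if $\Delta_{il}\ne0$ or $\Delta_{kj}\ne0$. Greedy coloring divides the nonzero positions into at most $18\Lambda^2$ classes without conflicts. The rows and columns of one class span a submatrix that is diagonal up to a permutation. Its singular values are dominated, in order, by those of $\Delta$, and these are dominated by the numbers $2\Lambda|\mu_j|$. Hence, by Lemma \ref{lem:scalar},
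\begin{equation}\label{step2}
\rho(\Delta)\lesssim\sum_j\log(1+\mu_j^2)\lesssim\sum_j\phi(\mu_j).
\end{equation}

\emph{Step 3: a bounded factorization.} Let $B$ index the nonzero rows of $\Delta^\bullet$, and let $I_B$ be the corresponding coordinate projection. Put $A=\Sigma'+a\Delta^\circ$, so that $a\Delta^\bullet=\Sigma_\epsilon-A$. Then
\[
aK_\epsilon\Delta^\bullet=I-K_\epsilon A,\qquad a\Delta^\bullet K_\epsilon\Delta^\bullet-\Delta^\bullet=a^{-1}(AK_\epsilon A-A).
\]
Since $\Delta^\bullet=I_B\Delta^\bullet I_B$, it follows that $\Delta-a\Delta K_\epsilon\Delta=\Delta^\circ-M^TQM$, where
\[
M=\begin{pmatrix}\Delta^\circ\\ I_B\end{pmatrix},\qquad
Q=\begin{pmatrix}aK_\epsilon&I-K_\epsilon A\\ I-AK_\epsilon&a^{-1}(AK_\epsilon A-A)\end{pmatrix}.
\]
However large $\Delta^\bullet$ may be, we have $\|Q\|\le\Xi^C$ and $|M|^2\le4\rho(\Delta)$. In view of \eqref{step1}, \eqref{step2} and (A4), it remains to prove that
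\begin{equation}\label{step3}
|\langle\nabla f(\Sigma'),M^TQM\rangle|\le\Xi^C\gamma^{1/2}\rho(\Delta).
\end{equation}
Use the last expression in \eqref{grad}. The terms $K'-K_0$ and $\nabla r/n$ have operator norm $O(\tau)$, so they contribute $O(\tau\|Q\||M|^2)$. By \eqref{sparse}, the term $(Z'^TZ'-Z_0^TZ_0)/n$ contributes at most
\[
n^{-1}\|Q\|\,|(Z'-Z_0)M^T|\,|(Z'+Z_0)M^T|\lesssim\tau\|Q\||M|^2 .
\]
Only the term $W$ is left.

\emph{Step 4: a union bound.} Choose $\eta\in[\gamma^{1/2}/2,\gamma^{1/2}]$ with $1/\eta$ an integer. Round each entry of $\Delta$ toward zero to a multiple of $\eta$, and call the result $\Delta^*$. This preserves the set of entries of modulus at least $2$. Define $Q^*$ in the same way as $Q$, with $(\Sigma_0,\Delta^*)$ in place of $(\Sigma',\Delta)$. The matrices $\Sigma_\epsilon$ and $A$ change by $O(\eta+\tau)$ in operator norm, so $\|Q-Q^*\|\le\Xi^C\gamma^{1/2}$. Consequently,
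\[
|\langle W,M^T(Q-Q^*)M\rangle|\le\|Q-Q^*\|\bigl(|Z_0M^T|^2/n+\Lambda|M|^2\bigr)\le\Xi^C\gamma^{1/2}|M|^2 .
\]
Each $Q^*$ is a nonrandom function of $\Delta^*$, and only those with $\|Q^*\|\le\Xi^C$ occur. For $\lambda=C\eta^{-2}\log m$,
\[
\sum_{\Delta^*}e^{-\lambda\rho(\Delta^*)}\le\Bigl(1+2\sum_{j\ge1}(1+\eta^2j^2)^{-\lambda}\Bigr)^{p^2}\le e .
\]
Thus at most $e^{1+\lambda k}$ rounded matrices satisfy $\rho(\Delta^*)\le k$. Apply Lemma \ref{lem:noise} to each of them with $x=2\lambda k$, and sum over integers $k\ge1$. Outside an event of probability $m^{-40}$,
\[
|\langle W,M^TQ^*M\rangle|\le\Xi^C\gamma^{1/2}k\qquad\text{whenever }\rho(\Delta^*)\le k\text{ and }M\in\mathcal M_k .
\]
Take $k=\lceil4\rho(\Delta)\rceil$. If $k=1$, apply the bound to $M/|M|$. This proves \eqref{step3}.
\end{proof}

\subsection{Reduction to a log-concave measure}

\begin{prop}\label{prop:surrogate}
Fix $Y$ in the event of Theorem \ref{thm:support}. There is a smooth function $\tilde f$ on $\SG$, with bounded Hessian and $\nabla^2\tilde f\succeq c/2$, that equals $f$ on a neighborhood of $\cB(2\tau)$ and has the following property. Let $\widetilde\Pi\propto e^{-n\tilde f/2}$. If $\widetilde\Pi(\cB(\tau)^c)\le m^{-5}$, then the posterior is proper and
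\begin{equation}\label{reduce}
\|\Pi(\cdot\mid Y)-\widetilde\Pi\|_{\mathrm{TV}}+\int_{\cB(\tau)^c}(1+\|\Sigma-\Sigma_0\|_\infty)\,\Pi(d\Sigma\mid Y)\le Cm^{-5}.
\end{equation}
Under the hypotheses of Theorem \ref{thm:select}, the same holds for the joint posterior, with $\widetilde\Pi$ and $\cB(\tau)$ attached to the graph $G$.
\end{prop}

\begin{proof}
For $x\in\SG$ put
\begin{equation}\label{envelope}
g(x)=\sup_{\Sigma'\in\cB(3\tau)}\Bigl\{f(\Sigma')+\langle\nabla f(\Sigma'),x-\Sigma'\rangle+\frac c2|x-\Sigma'|^2\Bigr\}.
\end{equation}
The function $g-c|\cdot|^2/2$ is convex and Lipschitz, and $g=f$ on $\cB(3\tau)$ by \eqref{support}. Let $g_s$ be a mollification of $g$ at scale $s$. Let $\chi$ be a smooth cutoff that equals one near $\cB(2\tau)$ and has compact support in the interior of $\cB(3\tau)$. As $s\to0$, we have $g_s\to g$ uniformly and $\chi(f-g_s)\to0$ in $C^2$. For small $s$, the function $\tilde f=g_s+\chi(f-g_s)$ therefore has the stated regularity and satisfies $|\tilde f-g|\le1/n$. Write $\mathcal Z=\int e^{-n\tilde f/2}$.

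Given $(G',\Sigma)$, call an unordered pair $e=\{i,j\}$, possibly with $i=j$, a \emph{defect} in the following three cases. It is \emph{false} if $e\in E'\setminus E$, and \emph{missing} if $e\in E\setminus E'$. It is \emph{large} if it is a free entry for both graphs and $|y_e|>1$, where $y_e=\Sigma_e-\Sigma_{0,e}$. When the graph is known, only large defects occur. Let $J$ be the set of defects. Let $x\in\SG$ be obtained from $\Sigma$ by resetting each entry in $J$ to its value in $\Sigma_0$.

Fix $\Sigma'\in\cB(3\tau)$, and compare the right side of \eqref{support} with the expression in braces in \eqref{envelope}, entry by entry. Outside $J$, the former is at least the latter. By \eqref{onB}, a position $e\in J$ contributes $O(\tau^2)$ to the latter. Its contribution to the former is at least
\[
4c\log(1+\Delta_e^2)-O(\tau)|\Delta_e^\circ|\ge c\log(1+y_e^2)-O(\tau^2),
\]
because $|\Delta_e-y_e|\le3\tau$. Taking the supremum over $\Sigma'$ gives
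\begin{equation}\label{defect}
f(\Sigma)\ge g(x)+\sum_{e\in J}\bigl\{c\log(1+y_e^2)-O(\tau^2)\bigr\}.
\end{equation}

On the cube $\|x-\Sigma_0\|_\infty\le2$, the function $g$ is $O(1)$-Lipschitz in each coordinate. Consider the integral of $e^{-ng/2}$ over a slice of the cube $\|x-\Sigma_0\|_\infty\le1$ in which $j$ coordinates are fixed. Thickening each of these coordinates to an interval of length $\Lambda^{-C}/n$ shows that the integral is at most $C(\Lambda^Cn)^j\mathcal Z$.

Now fix a nonempty set $J$ and the types of its elements. If \eqref{joint} is used, normalize it so that $G$ has weight one. Integrate $\prod_{e\in J}(1+y_e^2)$ against the unnormalized posterior over all configurations with these defects. By \eqref{defect}, the result is at most $C\mathcal Z\prod_{e\in J}w_e$, where
\[
w_e=m^{\Lambda^{2C_1+C}}\times
\begin{cases}
\int_{|y|>1}(1+y^2)^{1-cn/2}\,dy,&e\text{ large},\\[2pt]
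m^{-\kappa}\int_{\mathbb R}(1+y^2)^{1-cn/2}\,dy,&e\text{ false},\\[2pt]
m^{\kappa}(1+\Sigma_{0,e}^2)^{1-cn/2},&e\text{ missing}.
\end{cases}
\]
Each $w_e$ is at most $m^{-10}$. In the three cases this follows from (A4), from the lower bound on $\kappa$, and from the lower bound on $n\Sigma_{0,e}^2$, respectively. Summing over all nonempty $J$ and their types gives at most
\[
C\mathcal Z\{(1+2m^{-10})^{p^2}-1\}\le Cm^{-8}\mathcal Z .
\]
For nonempty $J$ we have $1+\|\Sigma-\Sigma_0\|_\infty\le2\prod_{e\in J}(1+y_e^2)$, so this also controls the weight in \eqref{reduce}.

If $J$ is empty, then $G'=G$, $\|\Sigma-\Sigma_0\|_\infty\le1$ and $f\ge\tilde f-1/n$. Such matrices outside $\cB(\tau)$ have unnormalized mass at most $e^{1/2}m^{-5}\mathcal Z$. On $\cB(\tau)$ the two unnormalized densities coincide, and their common mass is at least $(1-m^{-5})\mathcal Z$. This proves \eqref{reduce}.
\end{proof}

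\section{Convergence of the Langevin sampler}\label{sec:langevin}

We must show that $\widetilde\Pi$ is concentrated on $\cB(\tau)$. The main issue is that $K$ depends on the data and has no sparsity, so that $YK$ is not controlled by entrywise bounds on $\Sigma-\Sigma_0$.

\subsection{The scoring map}

On the basic event, $\hH-\cH$ has norm $O(\sigma)$ as an operator on both $(\SG,|\cdot|)$ and $(\SG,\|\cdot\|_\infty)$. The eigenvalues of $\cH$ lie in $[\Lambda^{-2},\Lambda^2]$. Together with (A2), this gives
\begin{equation}\label{Hhat}
\hH^{-1}=O(1),\qquad\hH^{-1}-\cH^{-1}=O(\sigma)\qquad\text{for both norms}.
\end{equation}
Define $\Phi(\Sigma)=\Sigma-\hH^{-1}\cP\nabla f(\Sigma)$. With $\Delta=\Sigma-\Sigma_0$,
\[
\Phi(\Sigma)-\Sigma_0=\hH^{-1}\cP\bigl\{K(S-\Sigma_0)K+\widehat K\Delta\widehat K-K\Delta K-\nabla r/n\bigr\}.
\]
Hence, for $\Sigma\in\cB(3\tau)$,
\begin{equation}\label{Phi}
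\bigl\|\Phi(\Sigma)-\Sigma_0-\hH^{-1}\cP\{K(S-\Sigma_0)K\}\bigr\|_\infty\lesssim\tau^2 .
\end{equation}

In the next lemma, primed objects are computed from a second data set $Y'$. For example, $Z'=Y'K'$.

\begin{lemma}\label{lem:local}
Let $Y,Y'$ lie in the basic event, let $\Sigma\in\cB(3\tau)$ and $\Sigma'\in\cB'(3\tau)$, and put $\delta=\Sigma-\Sigma'$. Delete from $Y,Y',Z,Z',Z_0,Z_0'$ the rows in which $Y$ and $Y'$ agree, and let $\nu$ bound the norms of the resulting columns. Put $\theta=\nu|Y-Y'|/n$. Then
\begin{gather}
|\hS-\hS'|\lesssim\theta,\qquad|(\hH-\hH')A|\lesssim\theta\|A\|_\infty\quad(A\in\SG),\label{loc1}\\
|\cP\nabla f(\Sigma)-\cP\nabla f'(\Sigma')-\cH\delta|\lesssim(\tau+\gamma)|\delta|+\theta,\label{loc2}\\
|\Phi(\Sigma)-\Phi'(\Sigma')|\le|\delta|/2+O(\theta).\label{loc3}
\end{gather}
\end{lemma}

\begin{proof}
Let $H\in\SG$ with $|H|=1$. We have $n\langle H,S-S'\rangle=\langle Y-Y',(Y+Y')H\rangle$, so \eqref{sparse} gives the first bound in \eqref{loc1}. The second follows from $|\widehat K-\widehat K'|\lesssim|\hS-\hS'|$ and $\|A\|\lesssim\|A\|_\infty$.

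Put $R=Z-Z_0$ and $R'=Z'-Z_0'$. Since $H$ is symmetric,
\[
\langle H,Z^TZ-Z'^TZ'\rangle=\langle Z_0-Z_0',(Z-Z')H\rangle+\langle Z-Z',(2Z_0'+R+R')H\rangle .
\]
In the second term substitute $Z-Z'=(Y-Y')K-Z'\delta K$. The first term, and the part containing $(Y-Y')K$, involve only rows in which the data differ. They are $O(n\theta)$ by \eqref{sparse}. The columns of $R$ and $R'$ have norm at most $3\tau\sqrt n$, and $\|K-K_0\|\lesssim\tau$. The remaining part therefore equals
\[
-2\langle Z_0'\delta K_0,Z_0'H\rangle+O(n\tau|\delta|)=-2n\langle H,\cH\delta\rangle+O\bigl(n(\tau+\gamma)|\delta|\bigr),
\]
where we used \eqref{basic2}. Also, $|K-K'+K_0\delta K_0|\lesssim\tau|\delta|$, and $\nabla r$ is $O(1)$-Lipschitz. The first expression in \eqref{grad} now gives \eqref{loc2}. Finally,
\[
\Phi(\Sigma)-\Phi'(\Sigma')=\delta-\hH^{-1}\cP\{\nabla f(\Sigma)-\nabla f'(\Sigma')\}+\hH^{-1}(\hH-\hH')\hH'^{-1}\cP\nabla f'(\Sigma').
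\]
Combining \eqref{onB}, \eqref{Hhat}, \eqref{loc1} and \eqref{loc2} proves \eqref{loc3}.
\end{proof}

One may always take $\nu\lesssim\sqrt n$. A smaller value will be useful in Section \ref{sec:bvm}.

\subsection{Stable estimators are nearly independent of the data}

Let $\omega=(YK_0^{1/2},\xi_0,\dots,\xi_{k_*-1})$, which is a standard Gaussian vector. Call an event or a function \emph{even} if it is unchanged when any one row of $Y$ changes sign.

\begin{lemma}\label{lem:stable}
Let $\cE$ be an even event of probability at least $3/4$, and let $\Sigma:\cE\to\SG$ be even. Let $L\ge\Lambda$ and $t\le\Lambda^{-4}$. Suppose that $\Sigma$ is $Ln^{-1/2}$-Lipschitz in $\omega$ on $\cE$, and that on $\cE$
\[
\|\Sigma-\Sigma_0\|_\infty\le t,\qquad\max_i|Z_i|\le L\sqrt n,\qquad\|Z\|_\infty\le L\sqrt{\log m}.
\]
Then on $\cE$, outside a set of probability $m^{-40}$,
\begin{gather*}
\|K(S-\Sigma_0)K\|_\infty\le L^C\sigma,\qquad\max_i|Z_i-Z_{0,i}|\le L^C(t+\sigma)\sqrt n,\\
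\|Z\|_\infty\le(\Lambda^6+L^C\sigma)\sqrt{\log m}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\cE'$ be the part of $\cE$ on which every entry of $\Sigma$ is within $CL\sigma$ of its median conditional on $\cE$. This event is even, and $P(\cE\setminus\cE')\le2m^{-58}$ by (G). Let $\bar\Sigma$ be the value of $\Sigma$ at one fixed point of $\cE'$. It is a nonrandom matrix, and $\|K-\bar K\|\le L^C\sigma$ on $\cE'$.

Fix $i$ and put $X=Y(K-\bar K)e_i\in\mathbb R^n$. For two points of $\cE'$,
\[
X-X'=(Y-Y')(K-\bar K)e_i-Z'(\Sigma-\Sigma')Ke_i .
\]
By \eqref{sparse} and the bound on the columns of $Z'$, the vector $X$ is $L^C$-Lipschitz on $\cE'$. Applying \eqref{sparse} to a single row of $Z'$ shows that each coordinate $X_l$ is $L^C\sigma$-Lipschitz on $\cE'$.

Moreover, $X_l$ changes sign with the $l$th row of $Y$. Extend $X_l$ to the whole space with the same Lipschitz constant, and take its odd part under this sign change. The resulting function agrees with $X_l$ on $\cE'$ and has mean zero. The Gaussian Poincar\'e and concentration inequalities give
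\[
\EE[X_l^21_{\cE'}]\le L^C\sigma^2,\qquad P\bigl(\cE'\cap\{|X_l|>L^C\sigma\sqrt{\log m}\}\bigr)\le m^{-60}.
\]
Summing the first bound over $l$ gives $\EE[|X|^21_{\cE'}]\le L^C\log m$. Markov's inequality, followed by (G), shows that $|X|\le L^C\sqrt{\log m}$ on $\cE'$ outside a set of probability $m^{-60}$.

A union bound therefore gives, for $\bar Z=Y\bar K$,
\[
\max_i|Z_i-\bar Z_i|\le L^C\sigma\sqrt n,\qquad\|Z-\bar Z\|_\infty\le L^C\sigma\sqrt{\log m}.
\]
Since $\bar K$ is nonrandom and $\|\bar K\|\le2\Lambda$, standard tail bounds show that, outside probability $m^{-50}$,
\[
\|\bar K(S-\Sigma_0)\bar K\|_\infty\lesssim\sigma,\qquad\max_i|\bar Z_i-Z_{0,i}|\lesssim t\sqrt n,\qquad\|\bar Z\|_\infty\le\Lambda^6\sqrt{\log m}.
\]
The three conclusions follow. For the first, use $K(S-\Sigma_0)K=Z^TZ/n-K\Sigma_0K$.
\end{proof}

\subsection{The chain stays regular}

Fix $h$ and $k_*$ as in Theorem \ref{thm:sample}.

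\begin{prop}\label{prop:stay}
There is an event $\cE$ of probability at least $1-m^{-20}$, contained in the basic event, on which every iterate $\Sigma=\Sigma^{(k)}$, $0\le k\le k_*$, satisfies
\begin{equation}\label{regular}
\Sigma\in\cB(\tau),\qquad\|K(S-\Sigma_0)K\|_\infty\le\tau_0,\qquad\|Z\|_\infty\le2\Lambda^6\sqrt{\log m}.
\end{equation}
On $\cE$, each iterate is $O(n^{-1/2})$-Lipschitz in $\omega$. If two points of $\cE$ differ in a single entry of $Y$ and nowhere else, then
\begin{equation}\label{oneentry}
|\Sigma^{(k)}-\Sigma'^{(k)}|\lesssim n^{-1}\sqrt{\log m}\,|Y-Y'| .
\end{equation}
\end{prop}

\begin{proof}
Put $\zeta_k=\sqrt h\sum_{j<k}(1-h)^{k-1-j}\xi_j$. This is a $1$-Lipschitz linear function of the noise. Solving \eqref{chain} gives
\begin{equation}\label{solved}
\Sigma^{(k)}=(1-h)^k\hS+\sum_{j=0}^{k-1}h(1-h)^{k-1-j}\Phi(\Sigma^{(j)})+2n^{-1/2}\hH^{-1/2}\zeta_k .
\end{equation}
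The scalar coefficients of $\hS$ and of the $\Phi(\Sigma^{(j)})$ sum to one. Intersect the basic event with the bounds
\begin{equation}\label{noiseev}
|\xi_k|\lesssim\sqrt m\quad(k<k_*),\qquad\int_0^\infty\|(\hH+s^2)^{-1}\zeta_k\|_\infty\,ds\lesssim\sqrt{\log m}\quad(k\le k_*).
\end{equation}
Given $Y$, the integral is an $O(1)$-Lipschitz function of the noise with mean $O(\sqrt{\log m})$. The intersection is therefore an even event of probability at least $1-m^{-22}$. From $\hH^{-1/2}=\frac2\pi\int_0^\infty(\hH+s^2)^{-1}ds$, the resolvent identity and \eqref{loc1}, we obtain on this event
\begin{equation}\label{root}
\|\hH^{-1/2}\zeta_k\|_\infty\lesssim\sqrt{\log m},\qquad|(\hH^{-1/2}-\hH'^{-1/2})\zeta_k|\lesssim\theta\sqrt{\log m}.
\end{equation}

To start the induction, define artificial iterates $\Sigma^{(k)}=\Sigma_0+(1+k/m)(\hS-\Sigma_0)$ for $-m\le k\le0$. Let $\cE_k$ be the part of the event above on which \eqref{regular} holds for all indices from $-m$ to $k$. These events and the iterates are even. For large $C_0$, the matrix $\Sigma^{(-m)}=\Sigma_0$ satisfies \eqref{regular} by \eqref{basic1}. We claim that the following three facts hold on $\cE_{k-1}$.

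First, $\|\Sigma^{(k)}-\Sigma_0\|_\infty\lesssim\tau_0$. For $k\le0$ this follows from \eqref{basic1}. For $k>0$ it follows from \eqref{Hhat}, \eqref{Phi}, \eqref{solved} and \eqref{root}, since $\tau^2\le\sigma\le\tau_0$.

Second, $\Sigma^{(k)}$ is $O(n^{-1/2})$-Lipschitz. For $k\le0$ this follows from \eqref{loc1}. For $k>0$, take two points of $\cE_{k-1}$, and put $d_j=|\Sigma^{(j)}-\Sigma'^{(j)}|$. Choose $\nu$ in Lemma \ref{lem:local} to be valid for all indices below $k$. Then \eqref{loc1}, \eqref{loc3}, \eqref{solved} and \eqref{root} give
\[
d_j\le\tfrac12\max_{0\le i<j}d_i+O\bigl(\theta+n^{-1/2}|\xi-\xi'|\bigr),\qquad1\le j\le k,
\]
while $d_0\lesssim\theta$. Hence
\begin{equation}\label{lip}
d_k\lesssim\nu|Y-Y'|/n+n^{-1/2}|\xi-\xi'| ,
\end{equation}
and we may take $\nu\lesssim\sqrt n$.

Third, $|\Sigma^{(k)}-\Sigma^{(k-1)}|\lesssim n^{-1/2}$. For $k\le0$ the increment is $O(\sigma\sqrt p/m)$. For $k>0$ it is $O(h\tau\sqrt p+\sqrt{hm/n})$, by \eqref{onB} and \eqref{noiseev}. It follows from \eqref{onB} that $|Z^{(k)}-Z^{(k-1)}|\lesssim1$. Thus $\max_i|Z_i^{(k)}|\lesssim\sqrt n$ and $\|Z^{(k)}\|_\infty\lesssim\sqrt{\log m}$.

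Lemma \ref{lem:stable} now applies on $\cE_{k-1}$ with $L=\Lambda^C$ and $t=\Lambda^C\tau_0$. The constants here do not depend on $k$, $C_0$ or $C_1$. Choose $C_0$ so that the first conclusion of the lemma gives the second bound in \eqref{regular}. Then choose $C_1$ so that $t\le\tau$ and the second conclusion gives $\Sigma^{(k)}\in\cB(\tau)$. The last bound in \eqref{regular} follows from (A4). Therefore $P(\cE_{k-1}\setminus\cE_k)\le m^{-40}$.

There are at most $2m^{16}$ steps, so $\cE=\cE_{k_*}$ has the required probability. If the data differ in only one row, then \eqref{basic1} and \eqref{regular} allow $\nu\lesssim\sqrt{\log m}$ in \eqref{lip}. This gives \eqref{oneentry}.
\end{proof}

\subsection{Comparison with a diffusion}

\begin{prop}\label{prop:mix}
Fix $Y$ in the event of Theorem \ref{thm:support}, with $P(\cE^c\mid Y)\le m^{-10}$. The conditional law of $\Sigma^{(k_*)}$ is within $O(h\sqrt{k_*m})+Cm^{-10}$ of $\widetilde\Pi$ in total variation.
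\end{prop}

\begin{proof}
Let $T=k_*h$, and let $B_t$ be a Brownian motion in $\SG$. The diffusion
\[
dX_t=-\hH^{-1}\nabla\tilde f(X_t)\,dt+2n^{-1/2}\hH^{-1/2}dB_t,\qquad X_0=\hS,
\]
has invariant law $\widetilde\Pi$. Interpolate the chain by using the same noise and freezing the drift at the last grid point. Stop this process when a grid point lies outside $\cB(\tau)$, or when its distance from the last grid point reaches $\delta_h=\Lambda^C\sqrt{hm/n}$. By the hypothesis and Gaussian tail bounds, it is stopped by time $T$ with probability at most $2m^{-10}$.

Until it is stopped, the process lies in $\cB(2\tau)$, by \eqref{onB} and for $C_1$ large. There $\nabla\tilde f=\cP\nabla f$. By \eqref{loc2} with $Y=Y'$, its drift differs from that of the diffusion by $O(\delta_h)$. Let it follow the diffusion after the stopping time. By Girsanov's theorem, the relative entropy of the resulting path law with respect to that of $X$ is $O(nT\delta_h^2)=O(h^2k_*m)$. Pinsker's inequality gives the first error term.

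It remains to compare $X_T$ with $\widetilde\Pi$. In the norm $\langle A,\hH A\rangle^{1/2}$, two solutions driven by the same Brownian motion approach each other at an exponential rate of at least $\Lambda^{-C}$. Start the second solution from $\widetilde\Pi$. Integration by parts gives $\int\langle\nabla\tilde f(x),x-\hS\rangle\,d\widetilde\Pi=2\dim(\SG)/n$. With strong convexity and \eqref{onB}, this bounds the mean initial distance by $m$.

Two solutions at distance $d$ can be made to meet within one unit of time by adding to one of them a drift of size $O(d)$. This costs relative entropy $O(nd^2)$. Doing so on $[T-1,T]$ bounds the total variation distance between the law of $X_T$ and $\widetilde\Pi$ by $m^C\exp\{-\Lambda^{-C}(T-1)\}\le m^{-10}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1), of selection in Theorem \ref{thm:select}, and of Theorem \ref{thm:sample}]
By Markov's inequality, $P(\cE^c\mid Y)\le m^{-10}$ outside a set of data of probability $m^{-10}$. First take
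\begin{equation}\label{fine}
h=m^{-15},\qquad k_*=m^{16}.
\end{equation}
Propositions \ref{prop:stay} and \ref{prop:mix} give $\widetilde\Pi(\cB(\tau)^c)\le m^{-5}$. Thus \eqref{reduce} holds, both for a known graph and under \eqref{joint}. This proves propriety and selection. It also proves contraction, because $\|\Sigma-\Sigma_0\|\le3\Lambda\tau$ on $\cB(\tau)$. The measure $\widetilde\Pi$ does not depend on $h$ or $k_*$. Applying Proposition \ref{prop:mix} again, with the values in Theorem \ref{thm:sample}, proves that theorem.
\end{proof}

\section{Gaussian approximation and efficiency}\label{sec:bvm}

Throughout this section we use the chain with parameters \eqref{fine}. We first sharpen the second bound in \eqref{regular}.

\begin{lemma}\label{lem:second}
On $\cE$, outside a set of probability $m^{-30}$, every iterate satisfies
\[
\|K(S-\Sigma_0)K-W\|_\infty\lesssim\tau^2 .
\]
\end{lemma}

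\begin{proof}
Fix an iterate and indices $i,j$. Put $w=(K-K_0)e_i$ and $z=Z_{0,j}$. On $\cE$ we have $|w|\lesssim\tau$ and $|Yw|\le\tau\sqrt n$. The entries of $(K-K_0)(S-\Sigma_0)(K-K_0)$ are therefore $O(\tau^2)$. It suffices to bound the cross term
\[
\Psi=e_j^TK_0(S-\Sigma_0)w=z^TYw/n-w_j .
\]
For two points of $\cE$,
\[
\Psi-\Psi'=\frac{(z-z')^TYw}{n}+\frac{z'^T(Y-Y')w}{n}-\Bigl(\frac{z'^TZ'}{n}-e_j^TK'\Bigr)(\Sigma-\Sigma')Ke_i .
\]
The row vector in the last term has entries $O(\tau)$. By \eqref{sparse} and Proposition \ref{prop:stay}, $\Psi$ is $O(\tau n^{-1/2})$-Lipschitz on $\cE$. Also, $|\Psi|\le1$ there. By (G), $\Psi$ is within $O(\tau\sigma)$ of $\EE[\Psi\mid\cE]$ on $\cE$, outside a set of probability $2m^{-60}$.

To bound this mean, let $y_l^T$ be the $l$th row of $Y$. Resample the single entry $Y_{lj}$ from its conditional law given all other entries, and denote the new outcome by $\omega'$. The variable $z_l=e_j^TK_0y_l$ is a multiple of the residual of $Y_{lj}$ given the other entries. It is thus independent of $\omega'$, and $\EE[z_ly_l\mid\omega']=e_j$. Consequently,
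\[
\EE[z_l\,y_l^Tw'\,1_{\cE}(\omega')]=\EE[w_j1_{\cE}].
\]
If both outcomes lie in $\cE$, then \eqref{sparse}, \eqref{regular} and \eqref{oneentry} give
\[
|y_l^T(w-w')|=|y_l^TK(\Sigma-\Sigma')K'e_i|\lesssim\sigma^2|Y_{lj}-Y'_{lj}| .
\]
Exactly one outcome lies in $\cE$ with probability at most $2m^{-20}$. By Cauchy--Schwarz, this case contributes $O(\sqrt p\,m^{-10})$ to the expectation. Hence $\EE[(z_ly_l^Tw-w_j)1_{\cE}]=O(\sigma^2)$. Averaging over $l$ gives $\EE[\Psi\mid\cE]=O(\sigma^2)$. A union bound over $i$, $j$ and the iterates completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2,3) and of the rest of Theorem \ref{thm:select}]
By Lemma \ref{lem:second}, \eqref{Hhat} and \eqref{Phi}, we have $\|\Phi(\Sigma^{(k)})-\Seff\|_\infty\lesssim\tau^2$ for all $k\le k_*$. Since $(1-h)^{k_*}\le e^{-m}$, formula \eqref{solved} gives
\[
\|\Sigma^{(k_*)}-\Seff-2n^{-1/2}\hH^{-1/2}\zeta_{k_*}\|_\infty\lesssim\tau^2 .
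\]
The vector $\zeta_{k_*}$ is independent of $Y$ and has law $\mathcal N(0,vI)$, with $|v-1/2|\le h$. Put
\[
\Gamma=\sqrt{2/(nv)}\;\cH^{-1/2}\zeta_{k_*}\sim\mathcal N(0,2\cH^{-1}/n).
\]
Given $Y$, the entries of $\Gamma-2n^{-1/2}\hH^{-1/2}\zeta_{k_*}$ are centered Gaussian variables with standard deviation $O(\sigma n^{-1/2})$. They are all $O(\sigma^2)$, except with probability $m^{-40}$.

By Markov's inequality, for $Y$ outside a set of probability $Cm^{-10}$, all these bounds hold with conditional probability at least $1-m^{-10}$. By Proposition \ref{prop:mix} and \eqref{reduce}, a posterior draw $\Sigma$ can be coupled to equal $\Sigma^{(k_*)}$ except with conditional probability $Cm^{-5}$. Using \eqref{sparse}, we conclude that
\[
\|\Sigma-\Seff-\Gamma\|\lesssim\tau^2
\]
outside an event $F$ with $P(F\mid Y)\le Cm^{-5}$. This is part 2.

For part 3, write $\EE[\Sigma\mid Y]-\Seff=\EE[\Sigma-\Seff-\Gamma\mid Y]$. The contribution of $F^c$ is $O(\tau^2)$. The matrix $\Sigma-\Sigma_0$ is sparse, so \eqref{reduce} bounds $\EE[\|\Sigma-\Sigma_0\|1_F\mid Y]$ by $O(m^{-5})$. By Cauchy--Schwarz, the contributions of $\Seff-\Sigma_0$ and $\Gamma$ on $F$ are $O(m^{-2})$. This proves part 3. The argument used the posterior only through \eqref{reduce}, so it also applies under \eqref{joint}.
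\end{proof}

\section{Closing remarks}

The unboundedness of the likelihood does not harm Bayesian inference in sparse covariance graph models. With a polylogarithmic number of observations, the covariance Wishart posterior is close to a strongly log-concave measure, and behaves entrywise as it would in a regular parametric model. Several questions remain open.
\begin{itemize}
\item Can (A2) be removed for graphs that are neither decomposable nor of polynomial growth?
\item What is the sharp sample size? We have not optimized the powers of $\Lambda$, and the factor $(\log m)^3$ comes from an entropy integral.
\item Does the joint posterior still contract in operator norm when some edges are too weak to be selected?
\item Does the block Gibbs sampler of \cite{KR} mix in polynomial time under (A1)--(A4)?
\end{itemize}

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:noise}]
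We use \cite[Theorem 3.1]{KMR} in the following form. Let $\mathcal A$ be a set of matrices with radii $d_F$ and $d_2$ in the Frobenius and operator norms. Let $N(s)$ be its covering number in operator norm, and put $\mathcal I=\int_0^{d_2}\sqrt{\log N(s)}\,ds$. For a standard Gaussian vector $\xi$, with probability at least $1-2e^{-x}$,
\[
\sup_{A\in\mathcal A}\bigl||A\xi|^2-\EE|A\xi|^2\bigr|\le C\bigl\{\mathcal I(\mathcal I+d_F)+d_Fd_2+d_2(\mathcal I+d_F)\sqrt x+d_2^2x\bigr\}.
\]
Splitting $Q$ into its positive and negative parts, we may assume that $0\preceq Q\preceq I$. Then $\langle W,M^TQM\rangle$ has the form $|A\xi|^2-\EE|A\xi|^2$, with
\[
A=n^{-1/2}I_n\otimes(Q^{1/2}MK_0^{1/2}).
\]
As $M$ ranges over $\mathcal M_k$, we have $d_F\lesssim\sqrt k$ and $d_2\lesssim n^{-1/2}$.

For $0<s\le2$, round the entries of $M$ toward zero to multiples of $s$. The rounded matrix lies in $\mathcal M_k$, is within $3\Lambda s$ of $M$ in operator norm, and has at most $\min(k/s^2,6\Lambda p)$ nonzero entries. The logarithm of the number of rounded matrices is at most $C\min(k/s^2,\Lambda p)\log(m/s)$. Therefore
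\[
\mathcal I\lesssim n^{-1/2}\Bigl(\int_{1/m}^2\frac{\sqrt{k\log m}}{s}\,ds+\int_0^{1/m}\sqrt{p\log(m/s)}\,ds\Bigr)\lesssim\gamma\sqrt k .
\]
Since $n^{-1/2}\le\gamma\le1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A2}]
Suppose that $G$ is decomposable, with cliques $\mathsf C$ and separators $\mathsf S$, the latter counted with multiplicity. Every $\Sigma\in P_G$ satisfies
\[
\Sigma=\sum_{\mathsf C}[(K_{\mathsf C})^{-1}]^0-\sum_{\mathsf S}[(K_{\mathsf S})^{-1}]^0,
\]
where $K_{\mathsf C}$ is a principal submatrix and $[\cdot]^0$ denotes padding with zeros. This is the usual formula for decomposable models \cite[Chapter 5]{Lau}, with the roles of $\Sigma$ and $K$ exchanged. Differentiating at $\Sigma_0$ gives
\[
\cH^{-1}A=\sum_{\mathsf C}[(K_{0,\mathsf C})^{-1}A_{\mathsf C}(K_{0,\mathsf C})^{-1}]^0-\sum_{\mathsf S}[(K_{0,\mathsf S})^{-1}A_{\mathsf S}(K_{0,\mathsf S})^{-1}]^0 .
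\]
Each summand has norm at most $\Lambda^2(\Lambda+1)\|A\|_\infty$. A vertex belongs to at most $\Lambda+1$ cliques, and to no more separators than cliques. This proves part 1.

For part 2 we use the exponential weighting argument of Combes and Thomas \cite{CT}. We may assume that $G$ is connected. Fix a vertex $o$ and $0<\theta\le1$, and let $F$ be the diagonal matrix with entries $e^{\theta\operatorname{dist}(o,i)}$. Then $\|F\Sigma_0F^{-1}-\Sigma_0\|\lesssim\theta$. For small $\theta$, the matrix $K_\theta=FK_0F^{-1}$ therefore satisfies $\|K_\theta-K_0\|\lesssim\theta$. The operator
\[
A\mapsto F\,\cH(F^{-1}AF^{-1})F=\cP(K_\theta AK_\theta^T)
\]
is thus within $O(\theta)$ of $\cH$ on $(\SG,|\cdot|)$. For $\theta=\Lambda^{-C}$, its inverse has norm at most $2\Lambda^2$.

Let $j$ equal $o$ or be adjacent to it, and put $X=\cH^{-1}(e_oe_j^T+e_je_o^T)$. It follows that $|FXF|\lesssim1$. By Cauchy--Schwarz and the growth condition,
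\[
\sum_{k,l}|X_{kl}|\lesssim\Bigl(\sum_ke^{-2\theta\operatorname{dist}(o,k)}\Bigr)^{1/2}\le\Lambda^{C_d}.
\]
Since $\cH$ is self-adjoint, $2(\cH^{-1}A)_{oj}=\langle X,A\rangle$. The claim follows on enlarging $C_d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:scalar}]
Put $w(x)=\log(1+x)-x/(1+x)$ for $x>-1$. Its behavior at $-1$, $0$ and $\infty$ shows that $w(x)\ge C^{-1}\log(1+x^2)$ for all $x>-1$, and that $w(x)\ge C^{-1}/(1+x)$ for $x\le-1/4$. Let $s=(1+a\mu)/(1+\mu)$, so that
\[
s-1=\frac{-\epsilon\mu}{1+\mu},\qquad1-\frac1s=\frac{-\epsilon\mu}{1+a\mu}.
\]
Direct substitution gives, for $\epsilon\le1/8$,
\begin{align*}
\phi(\mu)&=\frac{1-(1+b)\epsilon}{a}\,w(a\mu)-(1+b)\,w(s-1)+\frac u\epsilon\,\frac{(s-1)^2}{s}\\
&\ge\frac34w(a\mu)-\Bigl\{2w(s-1)-u\frac{(s-1)^2}{s}\Bigr\}.
\end{align*}
It suffices to bound the expression in braces by $w(a\mu)/2$.

If $\mu\ge-1/2$, then $|s-1|\le2\epsilon\min(|\mu|,1)$. Hence $w(s-1)\le C\epsilon^2\min(\mu^2,1)\le C\epsilon^2w(a\mu)$.

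If $\mu<-1/2$, then $s>1$. For $s\le2$, the expression in braces is at most $2\log s\le4(1-1/s)$. For $s>2$, it is at most $2\log s-us/4\le2\log(8/u)$. In both cases it is at most
\[
C(\log n)\Bigl(1-\frac1s\Bigr)\le\frac{C\epsilon\log n}{1+a\mu}\le Cc_0\,w(a\mu).
\]
Taking $c_0$ small completes the proof.
\end{proof}

\end{document}
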